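# The sharp noise threshold for exponential decay, and Darcy's law with a rate, for the stochastic damped Euler equations in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dai, Kuan, Tawri, Čanić and Trivisa proved almost sure exponential decay for the stochastic damped isentropic Euler equations on an interval. Their result concerns bounded vanishing-viscosity solutions and small, compactly supported noise. We prove exponential decay, almost surely and in mean, for every finite-energy weak solution on a smooth bounded convex domain of any dimension. The only condition is that the noise intensity $A$ be less than twice the friction coefficient $\alpha$. The rate is explicit and does not depend on the size of the data. For these estimates the threshold $2\alpha$ is sharp, and the rate is optimal up to a constant factor. We also bound the distance to the porous medium flow, uniformly in time. In the whole space and without noise, we obtain the optimal $L^1$ rate of convergence to the Barenblatt solution.

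## 1. Introduction

Let $\alpha,\kappa>0$, $\gamma>1$ and $p(\rho)=\kappa\rho^\gamma$. On a domain $\mathcal O\subset\mathbb R^d$ with outer normal $\nu$ we study

$$
d\rho+\operatorname{div}m\,dt=0,\qquad dm+\operatorname{div}S\,dt=-\alpha m\,dt+\sum_k\sigma_k\,dW^k,\qquad S=\frac{m\otimes m}{\rho}+p(\rho)\,\mathrm{Id},
\tag{1.1}
$$

with $m\cdot\nu=0$ on $\partial\mathcal O$. The $W^k$ are independent Brownian motions.

### 1.1 Previous results

**Exponential decay.** To my knowledge, the best result for (1.1) is that of Dai, Kuan, Tawri, Čanić and Trivisa [1]. They take $\mathcal O=(0,1)$, $\kappa=(\gamma-1)^2/(4\gamma)$, one Brownian motion, and data with $0\le\rho_0\le M_1$ and $|m_0|\le M_2\rho_0$. As a function of $(\rho,m)$, their coefficient $\sigma(x,\rho,m)$ is $\sqrt A$-Lipschitz and supported in $[0,M_1]\times[-M_1M_2,M_1M_2]$. It vanishes if $\rho=0$, if $m=0$, or if $x\in\{0,1\}$.

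Their Theorem 1.1 constructs a bounded martingale entropy solution. Their main result, Theorem 1.2, states that this solution converges to the constant state in $L^2$, almost surely and exponentially, if
$$A<\tilde C(\alpha,\gamma,M_1)\min(\alpha,1).$$
Here $\tilde C\le1$ is not explicit, and both $\tilde C$ and the rate depend on $M_1$.

Without noise, Pan and Zhao proved exponential decay for bounded entropy solutions on an interval, and for small smooth solutions in three dimensions [2]. Statistically stationary solutions on the circle are constructed in [3].

**Porous medium behaviour.** Theorem 1.3 of [1] compares (1.1) with the porous medium equation by observing that both converge to the same constant. For the deterministic high-friction limit of weak solutions, Marcati and Milani [4] proved convergence without a rate when $d=1$. Lattanzio and Tzavaras [5] obtained a rate on finite time intervals when the limit is smooth and has no vacuum.

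For bounded deterministic entropy solutions on $\mathbb R$, Huang, Pan and Wang [6] proved $L^1$ convergence to the Barenblatt solution. The best rate I know of is $t^{-\gamma/(2(\gamma+1)^2)+\varepsilon}$, due to Luo and Xiao [7].

**Method.** Carrillo, Choi and Tse [8] built Lyapunov functionals for damped Euler systems from the energy, the squared Wasserstein distance and its time derivative. We use their idea. Their bound on the second derivative is deterministic and assumes a Lipschitz velocity field. Our main technical step is to prove such a bound for arbitrary finite-energy weak solutions, with walls and with noise.

### 1.2 Setting

Throughout, $\mathcal O$ is either $\mathbb R^d$ or a bounded convex domain with $C^2$ boundary (an interval if $d=1$). Densities, momenta and noise coefficients are extended by zero outside $\mathcal O$. We use the conventions $0/0=0$ and $a/0=\infty$ for $a>0$.

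Fix a mass $M>0$. Let $\mathcal D$ be the set of densities $\varrho\ge0$ on $\mathcal O$ with mass $M$, finite second moment, and
$$F(\varrho):=\frac1{\gamma-1}\int p(\varrho)<\infty .$$
If $\mathcal O$ is bounded, put $\bar\rho=M/|\mathcal O|$ and $\Pi(\varrho)=F(\varrho)-F(\bar\rho)\ge0$. If $\mathcal O=\mathbb R^d$, put $\Pi=F$. Define
$$K(t)=\int\frac{|m_t|^2}{2\rho_t},\qquad E(t)=K(t)+\Pi(\rho_t).$$
The initial data are deterministic, and $K_0,\Pi_0,E_0$ denote initial values. The filtration $(\mathfrak F_t)$ satisfies the usual conditions.

Let $X$ have locally bounded paths, and let $N$ be a continuous local martingale with $N_0=0$. We write $dX\le f\,dt+dN$ if, almost surely,
$$X_t\le X_s+\int_s^tf+N_t-N_s\quad\text{for all }t\ge s,$$
both for $s=0$ and for almost every $s>0$.

**Definition.** A *finite-energy solution with noise intensity at most $A$* consists of progressively measurable $\rho,m,\sigma_k$ satisfying

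$$
\sum_k\int\frac{|\sigma_k|^2}{\rho}\le A\int\frac{|m|^2}{\rho}\qquad\text{for a.e. }(\omega,t),
\tag{N}
$$

and the following four conditions.

* **(S1)** Almost surely, $t\mapsto(\rho_t,m_t)$ is weakly continuous in $L^1$, $\rho_t\in\mathcal D$ for all $t$, and $E(t)+\int|x|^2\rho_t$ is locally bounded.
* **(S2)** Almost surely, $\int(\rho_t-\rho_0)\varphi=\int_0^t\!\int m\cdot\nabla\varphi$ for all $t$ and all $\varphi\in C_c^1(\overline{\mathcal O})$.
* **(S3)** For every $\psi\in C^1_c(\overline{\mathcal O};\mathbb R^d)$ with $\psi\cdot\nu=0$ on $\partial\mathcal O$, almost surely for all $s\le t$,
$$
\int(m_t-m_s)\cdot\psi=\int_s^t\!\!\int(S:\nabla\psi-\alpha m\cdot\psi)+\sum_k\int_s^t\Big(\int\sigma_k\cdot\psi\Big)dW^k .
\tag{1.2}
$$
* **(S4)** With $u=m/\rho$ and $dN^E=\sum_k(\int u\cdot\sigma_k)\,dW^k$,
$$dE\le\Big(-2\alpha K+\frac12\sum_k\int\frac{|\sigma_k|^2}\rho\Big)dt+dN^E .$$

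Since $E$ is lower semicontinuous in time, (S4) is equivalent to the usual energy inequality tested against nonnegative functions of time. No other entropy inequality is assumed.

The solutions constructed in [1] belong to this class. Their hypotheses give $|\sigma|\le\sqrt A|m|$, hence (N). Their viscous approximations satisfy $m=\partial_x\rho=0$ at the endpoints, so the mass and energy balances have no boundary terms (see [1, §5.1]). The limit passage of [1, §4] therefore gives (S2) and (S4) up to the boundary. Condition (S3) follows from its interior version by a cutoff.

### 1.3 New results

Put $b=2\alpha-A$.

**Theorem 1 (exponential decay).** *Let $\mathcal O$ be bounded, with diameter $\ell$, and let $A<2\alpha$. Define $r>0$ by*
$$\frac1r=\frac6{2\alpha-A}+\frac{8\alpha\ell^2\bar\rho}{p(\bar\rho)}.$$
*Then every finite-energy solution satisfies, for all $t\ge0$ and $\lambda>0$,*
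$$
\mathbb E\,E(t)\le6E_0e^{-rt},\qquad \mathbb P\Big(\sup_{t\ge0}e^{rt}E(t)>\lambda E_0\Big)\le\frac6\lambda .
\tag{1.3}
$$
*In particular, $E(t)\le C(\omega)E_0e^{-rt}$ for all $t$, almost surely.*

If $\rho$ is bounded, then $\int((\rho-\bar\rho)^2+|m|^2)\le CE$. Thus Theorem 1 contains Theorem 1.2 of [1] and extends it to all $A<2\alpha$. It also removes the restrictions to one dimension, to bounded solutions, to a particular construction, and to compactly supported Lipschitz noise.

**Theorem 2 (sharpness).**

*(a) In the setting of [1], fix $\alpha,\gamma,A$. Suppose there are $C,r'>0$ such that all solutions given by [1, Theorem 1.1] with $M_1=2$, $M_2=1$ and $\rho_0=1$ satisfy*
$$
\mathbb P\big(E(t)>\lambda E_0e^{-r't}\big)\le C/\lambda\qquad(t,\lambda>0).
\tag{1.4}
$$
*Then $A<2\alpha$ and $r'\le48\pi^2\gamma\,r$.*

*(b) If $A=2\alpha$ and $\mathcal O$ is the unit ball of $\mathbb R^4$, there are spatially smooth solutions, arbitrarily close to equilibrium, with $E(t)=E_0>0$ for all $t$.*

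Either estimate in (1.3) implies (1.4). So neither can hold for $A\ge2\alpha$, with any constant and any positive rate, even in the class of [1].

Let $\mathcal W$ be the quadratic Wasserstein distance between measures of mass $M$. Let $\mu_t$ solve the porous medium equation
$$
\alpha\,\partial_t\mu=\Delta p(\mu),\qquad \partial_\nu p(\mu)=0\ \text{ on }\partial\mathcal O,\qquad\mu_0=\rho_0 .
\tag{1.5}
$$

**Theorem 3 (Darcy's law, uniformly in time).** *Let $A<2\alpha$. On bounded $\mathcal O$ or on $\mathbb R^d$, every finite-energy solution satisfies*
$$\sup_{t\ge0}\mathbb E\,\mathcal W^2(\rho_t,\mu_t)\le\frac{4E_0}{\alpha b}+\frac{4\sqrt{K_0\Pi_0}}{\alpha^2}\le\frac{8E_0}{\alpha(2\alpha-A)}.$$

For $A\le\alpha$ this gives the high-friction limit at rate $1/\alpha$. Vacuum and ill-prepared data are allowed, and no regularity of $\mu$ is needed. A matching lower bound is given in Section 6.

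On $\mathbb R^d$, let $\beta=1/(d(\gamma-1)+2)$. Let $B_t(x)=t^{-d\beta}B_1(t^{-\beta}x)$ be the Barenblatt solution of mass $M$ of the equation in (1.5).

**Theorem 4 (whole space).** *Let $\mathcal O=\mathbb R^d$ and $A<2\alpha$. For every finite-energy solution there is $C$ such that, for $t\ge2$,*
$$\mathbb E\,\mathcal W^2(\rho_t,B_t)\le C,\qquad\frac1t\int_{t/2}^t\mathbb E\|\rho_s-B_s\|_{L^1}^2\,ds\le Ct^{-2\beta}.$$
*For deterministic solutions ($\sigma=0$),*
$$\|\rho_t-B_t\|_{L^1}\le Ct^{-\beta},$$
*and the exponent $\beta$ is optimal.*

For $d=1$ the exponent is $1/(\gamma+1)$, more than twice that of [7]. Our second-moment assumption is stronger than the tail assumption in [7], but we need no $L^\infty$ bounds.

**Scope.** We prove no new existence theorem. The only result of [1] used in the proofs is its existence theorem, and only in Theorem 2(a). Theorem 2 does not exclude almost sure decay, without uniform estimates, for particular noises with $A\ge2\alpha$.

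## 2. Preliminaries

We use three standard facts from optimal transport.

* **(T1)** (Brenier; [9, Theorem 2.12].) Let $\varrho$ be a density and $\mu$ a measure of the same mass, both with finite second moments. The optimal coupling is unique. It is induced by a map $T=\nabla\phi$ with $\phi$ convex.
* **(T2)** (McCann [10, Theorem 4.4].) Suppose $\mu$ is also a density, and let $\nabla^2\phi$ be the Alexandrov Hessian. Then $J=\det\nabla^2\phi>0$ holds $\varrho$-a.e., and $\int p(\mu)=\int p(\varrho)J^{1-\gamma}$.
* **(T3)** (Otto; [11, §11.2].) The solution of (1.5) is the Wasserstein gradient flow of $F/\alpha$. This flow is a contraction for $\mathcal W$. For $\varrho\in\mathcal D$ and $0\le s\le t$,
$$\tfrac\alpha2\big[\mathcal W^2(\mu_t,\varrho)-\mathcal W^2(\mu_s,\varrho)\big]\le(t-s)\big(\Pi(\varrho)-\Pi(\mu_t)\big).$$

By (N) and the Cauchy–Schwarz inequality,
$$
\sum_k\Big(\int\sigma_k\cdot\psi\Big)^2\le2AK\int\rho|\psi|^2 .
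\tag{2.1}
$$
Suppose that $\psi^n_t\to\psi_t$ in $L^2(\rho_t)$ for each $t$, with norms bounded uniformly in $n$ and locally uniformly in $t$, almost surely. By (2.1), the corresponding stochastic integrals then converge locally uniformly in probability. All limits of stochastic integrals in Sections 2 and 3 are of this kind.

Conditions (N) and (S4) give
$$
dE\le-bK\,dt+dN^E .
\tag{2.2}
$$

**Lemma 5.** *If $dX\le(f-cX)\,dt+dN$ with $c\in\mathbb R$, then for all $t$*
$$e^{ct}X_t\le X_0+\int_0^te^{cs}f\,ds+\int_0^te^{cs}dN .$$
*If moreover $f=0$, $X\ge0$ and $X_0$ is deterministic, then*
$$\mathbb EX_t\le X_0e^{-ct},\qquad \mathbb P\Big(\sup_te^{ct}X_t>\lambda X_0\Big)\le1/\lambda .$$

*Proof.* Put $V_t=X_t-X_0-\int_0^t(f-cX)-N_t$. Then $V_t\le V_s\le0$ for a.e. $s\le t$. Solving this linear integral equation for $X$ shows that $e^{ct}X_t$ equals the claimed bound plus
$$e^{ct}V_t-c\int_0^te^{cs}V_s\,ds .$$
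If $c\ge0$, this expression is at most $V_t\le0$. If $c<0$, both of its terms are nonpositive.

Under the extra hypotheses the bound is a nonnegative continuous local martingale, hence a supermartingale. The maximal inequality finishes the proof. ∎

The next lemma says that a wall can only push the gas inwards.

**Lemma 6.** *Condition (S2) holds for every $\varphi\in C^2(\mathbb R^d)$ with bounded Hessian. If $\psi\in C^1(\mathbb R^d;\mathbb R^d)$ has bounded gradient and $\psi\cdot\nu\ge0$ on $\partial\mathcal O$, then (1.2) holds with "$\le$".*

*Proof.* On $\mathbb R^d$, multiply the test function by a cutoff at scale $R$ and let $R\to\infty$. By (S1), the functions $(1+|x|^2)\rho$, $(1+|x|)|m|$ and $|S|$ are bounded in $L^1$, locally in time. Dominated convergence gives both claims, with equality in (1.2).

Now let $\mathcal O$ be bounded. Only the second claim needs proof. Let $\mathsf d$ be the distance to $\partial\mathcal O$. Near the boundary, extend $\nu$ as the $C^1$ field $-\nabla\mathsf d$. Take a smooth nonincreasing $\chi$ with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$. For small $\varepsilon$ the field
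$$\psi_\varepsilon=\psi-\chi(\mathsf d/\varepsilon)(\psi\cdot\nu)\nu$$
is admissible in (S3). Since $S\ge0$ and $\psi\cdot\nu\ge-C\mathsf d$,
$$
\begin{aligned}
S:\nabla\psi_\varepsilon&=S:\nabla\psi-\chi\,S:\nabla\big((\psi\cdot\nu)\nu\big)-\varepsilon^{-1}|\chi'|\,(\psi\cdot\nu)\,(\nu\cdot S\nu)\\
&\le S:\nabla\psi+C|S|\mathbf 1_{\{\mathsf d<\varepsilon\}} .
\end{aligned}
$$
Let $\varepsilon\to0$. ∎

**Lemma 7.** *Let $\varrho,\mu,T$ be as in (T1), and let $\mu^n\to\mu$ in $\mathcal W$. Let $\Gamma_n=\varrho(x)dx\,\Gamma_n^x(dy)$ be couplings of $\varrho$ and $\mu^n$ with*
$$\limsup_n\int|x-y|^2d\Gamma_n\le\mathcal W^2(\varrho,\mu).$$
*Then the maps $x\mapsto\int y\,\Gamma_n^x(dy)$ converge to $T$ in $L^2(\varrho)$.*

*Proof.* The $\Gamma_n$ are tight and every limit point is optimal. By (T1) they converge to $(\mathrm{id},T)_\#\varrho$. Since $|y|^2$ is uniformly integrable, $\int|y-g(x)|^2d\Gamma_n\to\|T-g\|^2_{L^2(\varrho)}$ for every bounded continuous $g$. Hence
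$$\limsup_n\int|y-T(x)|^2d\Gamma_n\le4\|T-g\|^2_{L^2(\varrho)}.$$
The right side can be made arbitrarily small. Conclude by Jensen's inequality. ∎

## 3. A second-order transport inequality for weak solutions

**Proposition 8.** *Assume (N) and (S1)–(S3), with any $A\ge0$. Fix a deterministic $\mu\in\mathcal D$, and let $T_t$ be the optimal map from $\rho_t$ to $\mu$. Put*
$$D(t)=\tfrac12\mathcal W^2(\rho_t,\mu),\qquad G(t)=\int m_t\cdot(x-T_t),\qquad dN=\sum_k\Big(\int\sigma_k\cdot(x-T_t)\Big)dW^k .$$
*Then, almost surely, $D(t)=D(0)+\int_0^tG$ for all $t$, and for all $s\le t$*
$$
G(t)-G(s)\le\int_s^t\big[2K+F(\mu)-F(\rho)-\alpha G\big]+N_t-N_s .
\tag{3.1}
$$
*Moreover, $|G|\le2\sqrt{KD}$ and $d\langle N\rangle\le4AKD\,dt$.*

The last two bounds follow from Cauchy–Schwarz and (2.1). The difficulty in (3.1) is that $S$ is only integrable, while $T_t$ need not be Lipschitz or even continuous. We replace $T_t$ by the map from entropically regularized semi-discrete transport, a device from computational optimal transport [12]. The point is that this regularization preserves the sign of the convective term exactly.

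*Proof.* **Step 1: regularization.** Let $\eta$ be the centred Gaussian density with covariance $\delta^2\mathrm{Id}$, and write $f^\delta=\eta*f$. Then $\rho^\delta$ is continuous and positive on $\mathbb R^d$. Put $v=m^\delta/\rho^\delta$. The Cauchy–Schwarz and Jensen inequalities give the matrix inequality
$$
S^\delta\ge\rho^\delta\,v\otimes v+p(\rho^\delta)\,\mathrm{Id}.
\tag{3.2}
$$

Choose measures $\mu^n=\frac Mn\sum_{i=1}^n\delta_{y_i}$, with distinct points $y_i\in\mathcal O$ depending on $n$, that converge to $\mu$ in $\mathcal W$. For $w\in\mathbb R^n$ define
$$
\phi_w(x)=\frac1n\log\sum_ie^{n(x\cdot y_i+w_i)},\qquad
\pi_i=\frac{e^{n(x\cdot y_i+w_i)}}{\sum_je^{n(x\cdot y_j+w_j)}},\qquad
T_w=\nabla\phi_w=\sum_i\pi_iy_i .
$$
The function $\phi_w$ is convex in $x$. For fixed $n$, the $\pi_i$ and all their derivatives in $(x,w)$ are bounded.

Consider
$$\Phi_t(w)=\int\phi_w\,\rho_t^\delta-\frac Mn\sum_iw_i .$$
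This function is unchanged when the same constant is added to every $w_i$. It is coercive on the hyperplane $\sum_iw_i=0$, because $\phi_w(x)\ge\max_iw_i-|x|\max_i|y_i|$. Its Hessian is the quadratic form
$$\xi\mapsto n\int\rho_t^\delta\sum_i\pi_i\Big(\xi_i-\sum_j\pi_j\xi_j\Big)^2,$$
which is positive definite on that hyperplane. So $\Phi_t$ has a unique minimizer $w(t)$ there. It is adapted, and it satisfies
$$
\int\pi_i(x,w(t))\,\rho_t^\delta\,dx=\frac Mn\qquad(1\le i\le n).
\tag{3.3}
$$
By Lemma 6 and the weak continuity of $m$, both $\Phi$ and $\nabla_w\Phi$ are $C^1$ in $(t,w)$. By the implicit function theorem, $w$ has $C^1$ paths.

Write $T^n_t=T_{w(t)}$ and $\psi_w=x-\eta*T_w$, and set
$$
G^n(t)=\int m_t\cdot\psi_{w(t)},\qquad D^n(t)=\frac12\int|x|^2\rho^\delta_t+\frac12\int|y|^2d\mu^n-\Phi_t(w(t)).
$$
Since $\nabla_w\Phi_t(w(t))=0$, Lemma 6 gives $D^n(t)=D^n(0)+\int_0^tG^n$.

**Step 2: testing the momentum equation.** The map $\eta*T_w$ takes values in the convex set $\overline{\mathcal O}$. Hence $\psi_w\cdot\nu\ge0$ on $\partial\mathcal O$, and Lemma 6 applies to $\psi_w$ for each fixed $w$. On an interval $[s,t]$ it also applies to an $\mathfrak F_s$-measurable $w$, by approximation with countably valued random variables.

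Take a partition $(t_j)$ of $[s,t]$. Apply Lemma 6 on $[t_j,t_{j+1}]$ with $w=w(t_j)$, add $\int m_{t_{j+1}}\cdot(\psi_{w(t_{j+1})}-\psi_{w(t_j)})$ to both sides, and sum over $j$. Let the mesh tend to zero. Since $w$ is $C^1$ and $m$ is weakly continuous, we get
$$
G^n(t)-G^n(s)\le\int_s^t(R^n-\alpha G^n)+N^n_t-N^n_s .
\tag{3.4}
$$
Here $dN^n=\sum_k(\int\sigma_k\cdot\psi_{w(t)})\,dW^k$ and
$$R^n=\int\operatorname{tr}S-\int m^\delta\cdot\partial_tT^n-\int S^\delta:\nabla T^n .$$
All terms in (3.4) are continuous in $s$ and $t$. So it holds almost surely for all $s\le t$ at once.

**Step 3: the convective term has a sign.** Write $\mathsf D=\partial_t+v\cdot\nabla$. The matrix $\nabla T^n$ is symmetric and nonnegative, so (3.2) gives
$$R^n\le2K+d\int p(\rho)-\int p(\rho^\delta)\operatorname{div}T^n-\int\rho^\delta\,v\cdot\mathsf DT^n .$$
Put $a_i=\dot w_i+v\cdot y_i$ and $\bar a=\sum_i\pi_ia_i$. Direct differentiation gives $\mathsf D\pi_i=n\pi_i(a_i-\bar a)$. Differentiating (3.3) in time gives $\int\rho^\delta\,\mathsf D\pi_i=0$. Since $\dot w_i$ does not depend on $x$,
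$$
\int\rho^\delta v\cdot\mathsf DT^n=\sum_i\int\rho^\delta(v\cdot y_i)\,\mathsf D\pi_i=\sum_i\int\rho^\delta a_i\,\mathsf D\pi_i=n\int\rho^\delta\sum_i\pi_i(a_i-\bar a)^2\ge0 .
$$
Therefore
$$
R^n\le2K+d\int p(\rho)-\int p(\rho^\delta)\operatorname{div}T^n .
\tag{3.5}
$$

**Step 4: $n\to\infty$.** Fix $(\omega,t)$. By (3.3), $\Gamma_n=\rho^\delta(x)dx\sum_i\pi_i\,\delta_{y_i}$ is a coupling of $\rho^\delta$ and $\mu^n$. We have
$$x\cdot y_i\le\phi_w(x)-w_i,\qquad\phi_w=\sum_i\pi_i(x\cdot y_i+w_i)-\frac1n\sum_i\pi_i\log\pi_i .$$
Integrate the first relation against an optimal coupling, and the second against $\rho^\delta$. Since $-\sum_i\pi_i\log\pi_i\le\log n$, this yields
$$\frac12\int|x-y|^2d\Gamma_n-\frac{M\log n}n\le D^n\le\frac12\mathcal W^2(\rho^\delta,\mu^n).$$
Thus $D^n\to\frac12\mathcal W^2(\rho^\delta,\mu)$. By Lemma 7, $T^n$ converges in $L^2(\rho^\delta)$ to the optimal map $T^{(\delta)}=\nabla\phi$ from $\rho^\delta$ to $\mu$.

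Because $\rho^\delta$ is continuous and positive, $\phi$ is finite on $\mathbb R^d$ and $T^n\to\nabla\phi$ in $L^2_{\rm loc}$. So the nonnegative measures $\operatorname{div}T^n$ converge vaguely to the distributional Laplacian of $\phi$. That measure dominates $\operatorname{tr}\nabla^2\phi\,dx$. Since $p(\rho^\delta)$ is continuous and nonnegative,
$$\liminf_n\int p(\rho^\delta)\operatorname{div}T^n\ge\int p(\rho^\delta)\operatorname{tr}\nabla^2\phi .$$
With $J=\det\nabla^2\phi$, two uses of $z-1\ge\log z$ give
$$\operatorname{tr}\nabla^2\phi-d\ge\log J\ge\frac{1-J^{1-\gamma}}{\gamma-1}.$$
By (T2),
$$
\liminf_n\int p(\rho^\delta)\operatorname{div}T^n\ge d\int p(\rho^\delta)+F(\rho^\delta)-F(\mu).
\tag{3.6}
$$

Jensen's inequality gives $\|\eta*g\|_{L^2(\rho)}\le\|g\|_{L^2(\rho^\delta)}$. Hence $\psi_{w(t)}\to\psi^{(\delta)}:=x-\eta*T^{(\delta)}$ in $L^2(\rho_t)$, with the bound
$$
\|\psi_{w(t)}\|_{L^2(\rho_t)}\le\|x\|_{L^2(\rho_t)}+\|y\|_{L^2(\mu^n)}.
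\tag{3.7}
$$
So $G^n$ and $N^n$ converge to the quantities $G^{(\delta)}$ and $N^{(\delta)}$ formed with $\psi^{(\delta)}$. The limiting integrands are progressively measurable, being pointwise limits of such processes.

Pass to a subsequence along which $N^n$ converges locally uniformly, almost surely. Insert (3.5) in (3.4), and apply Fatou's lemma in time to the nonnegative term in (3.6). For all $s\le t$ we obtain
$$
G^{(\delta)}\Big|_s^t\le\int_s^t\Big[2K+d\int\big(p(\rho)-p(\rho^\delta)\big)+F(\mu)-F(\rho^\delta)-\alpha G^{(\delta)}\Big]+N^{(\delta)}\Big|_s^t .
\tag{3.8}
$$
Also, $\frac12\mathcal W^2(\rho^\delta_t,\mu)$ is a primitive of $G^{(\delta)}$.

**Step 5: $\delta\to0$.** For each $(\omega,t)$ we have $\rho^\delta\to\rho$ in $L^\gamma$ and in $\mathcal W$, and $F(\rho^\delta)\le F(\rho)$.

The image of $\rho(x)\eta(z)\,dx\,dz$ under $(x,z)\mapsto(x,T^{(\delta)}(x+z))$ is a coupling of $\rho$ and $\mu$. Its cost is at most $(\mathcal W(\rho^\delta,\mu)+\delta\sqrt{dM})^2$, and its conditional mean given $x$ is $\eta*T^{(\delta)}(x)$. By Lemma 7, $\psi^{(\delta)}\to x-T_t$ in $L^2(\rho_t)$.

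The bound (3.7) persists with $\mu$ in place of $\mu^n$. We can therefore pass to the limit in (3.8) and in the identity for the primitive. ∎

## 4. Proof of Theorem 1

Let $h(z)=z\log z-z+1$. Since $z^{\gamma-1}-1\ge(\gamma-1)\log z$,
$$
\frac{z^\gamma-1-\gamma(z-1)}{\gamma-1}\ge h(z)\qquad(z\ge0).
\tag{4.1}
$$

**Lemma 9.** *For every $\varrho\in\mathcal D$ we have $\frac12\mathcal W^2(\varrho,\bar\rho)\le\Lambda\,\Pi(\varrho)$, where $\Lambda=2\ell^2\bar\rho/p(\bar\rho)$.*

*Proof.* Put $z=\varrho/\bar\rho$, $X=\int_{\mathcal O}(z-2)_+$ and $Y=\int_{\mathcal O}(\min(z,2)-1)^2$. We have $h''\ge\frac12$ on $(0,2]$ and $h'\ge\log2>\frac23$ on $[2,\infty)$. So (4.1) gives
$$\Pi(\varrho)\ge p(\bar\rho)\big(\tfrac23X+\tfrac14Y\big).$$

Let $\tilde\varrho=\min(\varrho,2\bar\rho)+\bar\rho X/|\mathcal O|$, which has mass $M$. Moving only the excess mass gives $\mathcal W(\varrho,\tilde\varrho)\le\ell\sqrt{\bar\rho X}$. The function $\tilde\varrho-\bar\rho$ is $\min(\varrho,2\bar\rho)-\bar\rho$ minus its mean, so $\|\tilde\varrho-\bar\rho\|_{L^2}\le\bar\rho\sqrt Y$.

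Solve $-\Delta\chi=\tilde\varrho-\bar\rho$ with Neumann conditions. The Poincaré constant of a convex domain is at most $\ell/\pi$ [13], so $\|\nabla\chi\|_{L^2}\le(\ell/\pi)\bar\rho\sqrt Y$.

Following Peyre [14], consider the path $(1-s)\bar\rho+s\tilde\varrho$. It solves the continuity equation with flux $\nabla\chi$, and it is bounded below by $(1-s)\bar\rho$. Its length bounds the distance [11, Theorem 8.3.1]:
$$\mathcal W(\tilde\varrho,\bar\rho)\le\int_0^1\frac{\|\nabla\chi\|_{L^2}}{\sqrt{(1-s)\bar\rho}}\,ds\le\frac{2\ell}\pi\sqrt{\bar\rho Y}.$$
The triangle and Cauchy–Schwarz inequalities now give
$$\mathcal W^2(\varrho,\bar\rho)\le\ell^2\bar\rho\Big(\frac32+\frac{16}{\pi^2}\Big)\Big(\frac23X+\frac14Y\Big)\le\frac{4\ell^2\bar\rho}{p(\bar\rho)}\,\Pi(\varrho).\qquad∎$$

*Proof of Theorem 1.* Apply Proposition 8 with $\mu=\bar\rho$. It gives
$$d(G+\alpha D)\le(2K-\Pi)\,dt+dN .$$
Let $\theta=2r$, so that $1/\theta=3/b+2\alpha\Lambda$. Then $\theta\le b/3\le2\alpha/3$ and $2\theta\alpha\Lambda\le1$. Define
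$$L=E+\theta(G+\alpha D).$$
We have $|G|\le2\sqrt{KD}\le K/\alpha+\alpha D$, and $D\le\Lambda\Pi$ by Lemma 9. Hence
$$\tfrac13E\le E-\tfrac\theta\alpha K\le L\le E+\tfrac\theta\alpha K+2\theta\alpha\Lambda\Pi\le2E .$$
By (2.2), the drift of $L$ is at most
$$-(b-2\theta)K-\theta\Pi\le-\theta E\le-rL .$$
Thus $dL\le-rL\,dt+d(N^E+\theta N)$. Lemma 5, together with $E\le3L$ and $L(0)\le2E_0$, gives (1.3). ∎

## 5. Proof of Theorem 2

**(a)** For $0<\varepsilon<1$ take $\rho_0=1$ and $m_0=\varepsilon\sin\pi x$, so that $E_0=\varepsilon^2/4$. Choose $\zeta\in C_c^\infty(0,1)$ with $0\le\zeta\le1$ and $\|1-\zeta\|_{L^2}\le\varepsilon$. Write $U=(\rho-1,m)$ and set
$$\sigma=\sqrt A\,\zeta(x)\operatorname{sgn}(m)\min\big\{|m|,(\tfrac12-|U|)_+\big\}.$$
This coefficient satisfies the hypotheses of [1, Theorem 1.1] recalled in §1.1. Take the resulting solution.

*Linearization.* We have $E=\int e$, where
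$$e=\frac{m^2}{2\rho}+\frac{p(\rho)-p(1)-p'(1)(\rho-1)}{\gamma-1}.$$
Where $|U|\le\frac14$, we have $|U|^2\le Ce$ and $\sigma=\sqrt A\zeta m$. Elsewhere $|U|\le Ce$, by convexity of $e$.

Put $c=\pi\sqrt{\gamma\kappa}$ and
$$X=\sqrt{\gamma\kappa}\int_0^1(\rho-1)\cos\pi x,\qquad Y=\int_0^1 m\sin\pi x .$$
Then $X^2+Y^2\le C(E+E^2)$. By (S2) and (S3),
$$dX=-cY\,dt,\qquad dY=(cX-\alpha Y+R_1)\,dt+(\sqrt A\,Y+R_2)\,dW,$$
where $|R_1|\le CE$ and $|R_2|\le C(E+\varepsilon\sqrt E)$.

By (2.2), $dE\le AE\,dt+dN^E$. By Lemma 5, the supremum of $E/\varepsilon^2$ over a bounded time interval is bounded in probability, uniformly in $\varepsilon$. Thus $R_1/\varepsilon$ and $R_2/\varepsilon$ tend to zero locally uniformly in probability.

Let $(\xi,\upsilon)$ solve, with the same Brownian motion,
$$d\xi=-c\upsilon\,dt,\qquad d\upsilon=(c\xi-\alpha\upsilon)\,dt+\sqrt A\,\upsilon\,dW,\qquad(\xi,\upsilon)(0)=(0,\tfrac12).$$
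Its law does not depend on $\varepsilon$. Stopping and Gronwall's lemma show that $(X,Y)/\varepsilon-(\xi,\upsilon)\to0$ in probability at each time.

Consequently, (1.4) implies that $Z_t=e^{r't}(\xi_t^2+\upsilon_t^2)$ satisfies $\mathbb P(Z_t>\lambda)\le C'/\lambda$. The linear equation also gives $\mathbb EZ_t^2\le e^{C't}$, after enlarging $C'$. Therefore
$$
\mathbb EZ_t\le\int_0^\infty\min\Big\{1,\frac{C'}\lambda,\frac{e^{C't}}{\lambda^2}\Big\}\,d\lambda\le C''(1+t).
\tag{5.1}
$$

*The second moments.* By Itô's formula, $a=(\mathbb E\xi^2,\mathbb E\xi\upsilon,\mathbb E\upsilon^2)^{\mathsf T}$ solves $a'=Qa$, where
$$Q=\begin{pmatrix}0&-2c&0\\c&-\alpha&-c\\0&2c&-b\end{pmatrix}.$$
The characteristic polynomial of $Q$ is
$$P(z)=z(z+\alpha)(z+b)+2c^2(2z+b).$$
The vectors $a(0)=(0,0,\frac14)^{\mathsf T}$, $Qa(0)$ and $Q^2a(0)$ span $\mathbb R^3$. So (5.1) gives $\|e^{tQ}\|\le C(1+t)e^{-r't}$, and every root $z_i$ of $P$ has real part at most $-r'$.

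It follows that $P(0)=2c^2b>0$, that is, $A<2\alpha$. It also follows that
$$\frac2b+\frac\alpha{2\pi^2\gamma\kappa}=\frac{P'(0)}{P(0)}=\sum_{i=1}^3\frac1{-z_i}\le\frac3{r'} .$$
In this setting $1/r=6/b+8\alpha/\kappa$. Hence $r'\le48\pi^2\gamma r$.

**(b)** Identify $\mathbb R^4$ with the quaternions, and let $A=2\alpha$. Put
$$q_t=\mathbf i\cos(\sqrt AW_t)+\mathbf j\sin(\sqrt AW_t),\qquad u=\varepsilon q_tx .$$
Left multiplication by $q_t$ is skew-symmetric, and $q_t^2=-1$. So $u\cdot x=0$, $\operatorname{div}u=0$ and $(u\cdot\nabla)u=-\varepsilon^2x$.

Define a time-independent radial density by
$$\frac{\kappa\gamma}{\gamma-1}\rho^{\gamma-1}=c_\varepsilon+\frac{\varepsilon^2|x|^2}2 ,$$
where $\varepsilon$ is small and $c_\varepsilon>0$ is fixed by the mass. Then $m=\rho u$ satisfies $\operatorname{div}m=0$, $m\cdot\nu=0$ and $\operatorname{div}S=0$. Itô's formula gives
$$dm=-\alpha m\,dt+\sqrt A\,\mathbf km\,dW .$$
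So (1.1) holds with $\sigma=\sqrt A\,\mathbf km$. Since $|\sigma|^2=A|m|^2$, $u\cdot\sigma=0$ and $|u|=\varepsilon|x|$, conditions (N) and (S4) hold with equality, and $E$ is a positive constant. ∎

## 6. Proof of Theorem 3

Put $k(t)=\mathbb EK(t)$ and $q(t)=\mathbb E\,\Pi(\rho_t)$. By (2.2), $E_0+N^E$ is a nonnegative local martingale that dominates $E(t)+b\int_0^tK$. Hence
$$
k(t)+q(t)+b\int_0^tk\le E_0 .
\tag{6.1}
$$

**A first-order inequality with memory.** Fix $\mu\in\mathcal D$ and use the notation of Proposition 8. From $|D'|\le2\sqrt{KD}$ we get
$$\sup_{[0,t]}D\le2D(0)+2t\int_0^tK,$$
which is integrable by (6.1). Then $\langle N\rangle_t^{1/2}\le\sqrt A\,(\sup_{[0,t]}D+\int_0^tK)$ is integrable, so $N$ is a true martingale.

Take expectations in (3.1) and apply Lemma 5 with $c=\alpha$. Since $\Pi(\mu)\ge0$, we obtain for a.e. $t$
$$
\frac\alpha2\frac d{dt}\mathbb E\,\mathcal W^2(\rho_t,\mu)=\alpha\,\mathbb EG(t)\le\Pi(\mu)+j(t)+\alpha e^{-\alpha t}\sqrt{2K_0}\;\mathcal W(\rho_0,\mu),
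\tag{6.2}
$$
where
$$j(t)=\int_0^t\alpha e^{-\alpha(t-s)}\big(2k(s)-q(s)\big)\,ds .$$
The function $j$ does not depend on $\mu$. By Fubini's theorem, (6.1) and $2\alpha\ge b$,
$$
\int_0^\tau(q+j)\,dt=\int_0^\tau e^{-\alpha(\tau-s)}\Big(q(s)+2\alpha\int_0^sk\Big)ds\in\Big[0,\frac{2E_0}b\Big].
\tag{6.3}
$$

**Comparison with the porous medium flow.** Let $f(t,s)=\frac12\mathbb E\,\mathcal W^2(\rho_t,\mu_s)$, and take a partition $0=t_0<\dots<t_l=\tau$. By (T3) with $\varrho=\rho_{t_i}$,
$$\alpha\big[f(t_i,t_{i+1})-f(t_i,t_i)\big]\le(t_{i+1}-t_i)\big(q(t_i)-\Pi(\mu_{t_{i+1}})\big).$$
By (T3) with $\varrho=\rho_0$, we have $\mathcal W^2(\rho_0,\mu_t)\le2t\Pi_0/\alpha$. So (6.2) with $\mu=\mu_{t_{i+1}}$ gives
$$\alpha\big[f(t_{i+1},t_{i+1})-f(t_i,t_{i+1})\big]\le\int_{t_i}^{t_{i+1}}\Big[\Pi(\mu_{t_{i+1}})+j(t)+2e^{-\alpha t}\sqrt{\alpha t_{i+1}K_0\Pi_0}\Big]dt .$$
Add these two inequalities and sum over $i$. The terms $\Pi(\mu_{t_{i+1}})$ cancel.

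As interior partition points take $(a+\Delta\mathbb Z)\cap(0,\tau)$, with $a\in(0,\Delta)$. Averaging over $a$ shows that some $a$ satisfies
$$\sum_i(t_{i+1}-t_i)\,q(t_i)\le\Delta\,q(0)+\int_0^\tau q .$$
Let $\Delta\to0$, and use $f(0,0)=0$ and (6.3):
$$\alpha f(\tau,\tau)\le\frac{2E_0}b+2\sqrt{K_0\Pi_0}\int_0^\infty e^{-\alpha t}\sqrt{\alpha t}\,dt\le\frac{2E_0}b+\frac{2\sqrt{K_0\Pi_0}}\alpha .$$
This is the first inequality of Theorem 3. The second follows from $2\sqrt{K_0\Pi_0}\le E_0$ and $b\le2\alpha$. ∎

**A matching lower bound.** Consider any solution on $\mathbb R^d$ with one Brownian motion, $\sigma=\sqrt A\,m$ and constant initial velocity. The case $A=0$ is allowed. The total momentum $P_t=\int m_t$ solves $dP=-\alpha P\,dt+\sqrt AP\,dW$. Hence
$$\mathbb E\,P_s\cdot P_t=2MK_0\,e^{-bs-\alpha(t-s)}\qquad(s\le t).$$
The porous medium flow preserves the centre of mass, so
$$\mathbb E\,\mathcal W^2(\rho_t,\mu_t)\ge\frac1M\,\mathbb E\Big|\int_0^tP\Big|^2\longrightarrow\frac{4K_0}{\alpha b}\qquad(t\to\infty).$$
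This agrees with the first bound of Theorem 3, including its constant, as $\Pi_0/K_0\to0$.

## 7. Proof of Theorem 4

By (T3), $\mathcal W(\mu_t,B_t)\le\mathcal W(\mu_1,B_1)$ for $t\ge1$. So the first claim follows from Theorem 3.

**Relative entropy.** The Barenblatt solution is given by
$$\frac{\kappa\gamma}{\gamma-1}B_t^{\gamma-1}=(c_t-V_t)_+,\qquad V_t=\frac{\alpha\beta}{2t}|x|^2,$$
where $c_t$ is fixed by the mass. Put $I(\varrho)=\frac12\int|x|^2\varrho$. We use the standard relative entropy of porous medium theory,
$$H(t)=F(\rho_t)+\frac{\alpha\beta}tI(\rho_t)-Z(t),\qquad Z(t)=F(B_t)+\frac{\alpha\beta}tI(B_t)=Z(1)\,t^{2\beta-1}.$$
Since $\rho_t$ and $B_t$ have the same mass,
$$H=\int\frac{p(\rho)-p(B)-p'(B)(\rho-B)}{\gamma-1}+\int(V_t-c_t)_+\,\rho\ \ge0 .$$
By (4.1) and $h''\ge1$ on $(0,1]$, the first integrand is at least $\frac\kappa2B^{\gamma-2}(B-\rho)^2$ where $\rho<B$. By Cauchy–Schwarz,
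$$
\|\rho_t-B_t\|_{L^1}^2=4\Big(\int(B_t-\rho_t)_+\Big)^2\le\frac8\kappa H(t)\int_{\{B_t>0\}}B_t^{2-\gamma}=Ct^{1-2\beta}H(t).
\tag{7.1}
$$
The last integral is finite because $(2-\gamma)/(\gamma-1)>-1$.

**The averaged estimate.** Now let $f(t,s)=\frac12\mathbb E\,\mathcal W^2(\rho_t,B_s)$. By scaling,
$$f(t,s)=\mathbb EI(\rho_t)+s^{2\beta}I(B_1)-s^\beta g(t),$$
where $g(t)$ is the expected maximum of $\int x\cdot y\,d\Gamma$ over couplings $\Gamma$ of $\rho_t$ and $B_1$. In particular,
$$\partial_sf=\frac\beta s\big(f+I(B_s)-\mathbb EI(\rho_t)\big).$$

The functions $\mathbb EI(\rho_t)$ and $f(t,1)$ are locally absolutely continuous, hence so is $g$. Thus, for a.e. $t$, the derivative $\partial_tf(t,s)$ exists and is continuous in $s$. Applying (6.2) with $\mu=B_s$ for rational $s$, we see that it holds for a.e. $t$ and all $s$ at once. For a.e. $t\ge1$ we obtain
$$\alpha\frac d{dt}f(t,t)\le-\mathbb EH(t)+q(t)+j(t)+\frac{\alpha\beta}tf(t,t)+Ct^\beta e^{-\alpha t}.$$
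We already know that $f(t,t)$ is bounded. Integrating and using (6.3) gives
$$
\int_{t/2}^t\mathbb EH(s)\,ds\le C\qquad(t\ge2).
\tag{7.2}
$$
Together with (7.1), this proves the second claim.

**The deterministic case.** Let $\sigma=0$, write $I=I(\rho_t)$, and put $a=d(\gamma-1)$, so that $1-2\beta=a\beta$. Lemma 6 gives
$$I'=\int m\cdot x,\qquad I''+\alpha I'=2K+aF(\rho).$$
The right side is bounded, so $|I'|\le C$ for all time. Expanding $\int\rho|u-\beta x/t|^2\ge0$ gives
$$K\ge\frac\beta tI'-\frac{\beta^2}{t^2}I .$$

We have $K+H=E+\frac{\alpha\beta}tI-Z$ and $Z'=-\frac{a\beta}tZ$. Use (2.2) with $b=2\alpha$, then the lower bound on $K$, then the equation for $I$. In the integrated sense of §1.2,
$$
\begin{aligned}
(K+H)'&\le-2\alpha K+\frac{\alpha\beta}tI'-\frac{\alpha\beta}{t^2}I+\frac{a\beta}tZ\\
&\le-\frac{\alpha\beta}tI'-\frac{a\alpha\beta^2}{t^2}I+\frac{a\beta}tZ\\
&=\frac\beta t\big(I''-2K-aH\big)\le\frac\beta tI'' .
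\end{aligned}
$$
Integrate by parts and use $|I'|\le C$. For a.e. $s\in[t/2,t]$ this gives
$$(K+H)(t)\le(K+H)(s)+C/t .$$
Average over $s$, using (6.1) and (7.2). The result is $H(t)\le C/t$, and (7.1) then yields $\|\rho_t-B_t\|_{L^1}\le Ct^{-\beta}$.

Finally, translates of solutions are solutions. For $y\ne0$ and large $t$,
$$\|B_t(\cdot-y)-B_t\|_{L^1}=\|B_1(\cdot-t^{-\beta}y)-B_1\|_{L^1}\ge c\,t^{-\beta}$$
with $c>0$. So a solution and its translate cannot both converge to $B_t$ at rate $o(t^{-\beta})$. ∎
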